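# Polynomial 3-mixing for time-changed horocycle flows by integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Kanigowski and Ravotti that smooth time-changes of horocycle flows on compact quotients of $\mathrm{SL}(2,\mathbb R)$ are polynomially 3-mixing. We integrate by parts along a vector field whose shear vanishes at two of the three times. The only dynamical input is the classical decay of correlations of the unperturbed horocycle flow. A short supplement gives polynomial mixing of all orders.

## 1. Introduction

Let $\Gamma<\mathrm{SL}(2,\mathbb R)$ be a cocompact lattice, let $M=\Gamma\backslash \mathrm{SL}(2,\mathbb R)$, and let $\mu$ be the Haar probability measure on $M$. An element $Y\in\mathfrak{sl}(2,\mathbb R)$ acts on functions by $Yf(x)=\frac{d}{d\varepsilon}\big|_{\varepsilon=0}f(xe^{\varepsilon Y})$. Invariance of $\mu$ gives $\mu(Yf)=0$ for $f\in C^1(M)$. Put
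$$
U=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
X=\begin{pmatrix}1/2&0\\0&-1/2\end{pmatrix},\qquad
V=\begin{pmatrix}0&0\\1&0\end{pmatrix},
$$
and write $\|f\|=\|f\|_\infty+\|Uf\|_\infty+\|Xf\|_\infty+\|Vf\|_\infty$ for the $C^1$ norm.

The horocycle flow is $h_r(x)=xe^{rU}$. Let $\tau\in C^2(M)$ be positive. We normalize $\mu(\tau)=1$, which only rescales time. The time-change $\phi_t=h^\tau_t$ is the flow of $W=\tau^{-1}U$. It preserves the probability measure $\nu=\mu^\tau=\tau\mu$.

**Theorem 1.** *There are $\gamma=\gamma(\Gamma)>0$ and $C=C(\Gamma,\tau)$ such that, for all $f_0,f_1,f_2\in C^1(M)$ and all distinct $t_0,t_1,t_2\in\mathbb R$,*
$$
\Big|\int_M\prod_{i=0}^2 f_i\circ\phi_{t_i}\,d\nu-\prod_{i=0}^2\nu(f_i)\Big|
\le C\Big(\prod_{i=0}^2\|f_i\|\Big)\Big(\min_{i\ne j}|t_i-t_j|\Big)^{-\gamma}.
$$

Since $\dim M=3$, the Sobolev space $W^6(M)$ embeds continuously in $C^2(M)$. So Theorem 1 contains the main theorem of Kanigowski and Ravotti [KR1, Theorem 1], which is the same estimate for $\tau,f_i\in W^6(M)$, with $W^6$ norms.

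### Previous results

Marcus proved that smooth time-changes of horocycle flows are mixing [M1], and that the horocycle flow is mixing of all orders [M2]. For the horocycle flow itself, polynomial rates are due to Moore [Mo] and Ratner [Rat] for two functions, and to Björklund, Einsiedler and Gorodnik [BEG] for any number. For time-changes, Forni and Ulcigrai [FU] proved polynomial 2-mixing. Ravotti extended this to unipotent flows [Rav1] and found sharp 2-mixing rates in the horocycle case [Rav2].

I know of two earlier proofs of polynomial 3-mixing for time-changes.

* The original proof [KR1] uses the deviation bounds of Flaminio and Forni [FF], together with the 2-mixing theorem and the equidistribution of sheared arcs from [FU]. It splits into two cases according to the relative size of the gaps. One case requires a van der Corput estimate for bilinear ergodic averages and bounds on the growth of Sobolev norms.
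* The later and much more general paper [KR2, §§3–4] proves polynomial mixing of all orders for smooth time-changes of unipotent flows. It takes polynomial 2-mixing of the time-change as input and verifies a quantitative uniform shearing property. It then runs an induction that uses van der Corput's inequality and the growth of norms along the flow.

### What is new

The main contribution is the proof. Moving a point by $\varepsilon$ in the direction $aX-bV$ advances its orbit at time $t$ by roughly $\varepsilon p(t)$, where $p(t)=at+bt^2$. Both earlier proofs use the geodesic direction, $b=0$. Then two of the three times move together, and van der Corput's inequality is used to separate them.

We instead choose **a quadratic $p$ that vanishes at two of the three times**. Only the third time moves, and an ordinary ergodic average finishes the proof.

The proof of Theorem 1 therefore needs no van der Corput or other doubling argument, no multiple ergodic averages, no growth bounds for norms, no pointwise equidistribution, and no case distinction. It assumes no mixing property of the time-change: polynomial 2-mixing comes out of the same estimate. It also needs less regularity than [KR1].

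The complete proof is in Sections 2–4. Section 5 treats higher orders and is not needed for Theorem 1.

Some ingredients are familiar. Integration by parts along $X$ underlies the work of Kushnirenko [Ku] and the commutator proof of mixing by Tiedra de Aldecoa [T]. Formula (6) below is a form of the known formula for the derivative of $\phi_t$; compare [FU, Lemma 1]. The use of $L^2$ bounds on ergodic integrals in place of pointwise bounds follows [Rav1].

### Conventions and the quoted result

By multilinearity we may take all functions to be real. Constants in $\ll$ and $O(\cdot)$ depend only on $\Gamma$, $\tau$ and the number of functions. The norms of $L^2(\mu)$ and $L^2(\nu)$ are equivalent, and $\|\cdot\|_2$ denotes either.

We quote one theorem, which concerns only the unperturbed flow.

**Decay of correlations** ([Rat]; see also [Mo]). *There is $\beta=\beta(\Gamma)\in(0,\frac12)$ such that, for all $f\in C^1(M)$ with $\mu(f)=0$ and all $r\neq0$,*
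$$
\Big|\int_M f\cdot (f\circ h_r)\,d\mu\Big|\ll\|f\|^2\,|r|^{-2\beta}. \tag{1}
$$

This is often stated with a higher $C^d$ or Sobolev norm. That version implies (1), with a smaller $\beta$, by smoothing $f$ at scale $|r|^{-\delta}$ for a small $\delta>0$.

We prove Theorem 1 with
$$\gamma=\frac{\beta^2}{1+\beta}.$$
This exponent is not claimed to be optimal.

## 2. Ergodic integrals

We have $\phi_t(x)=h_{u_t(x)}(x)$, where $u_t(x)$ is defined by
$$
\int_0^{u_t(x)}\tau(h_rx)\,dr=t. \tag{2}
$$
The function $u_t$ is $C^1$ by the implicit function theorem. Also $|u_t|\le c|t|$, where $c=1/\min\tau\ge1$.

**Lemma 2.** *Let $f\in C^1(M)$ and $t\in\mathbb R$. Let $w$ be continuous with $|w|\le B$ on $[-c|t|,c|t|]$. Then*
$$
\Big\|\int_0^{u_t}w(r)\,f\circ h_r\,dr-\mu(f)\int_0^tw(r)\,dr\Big\|_2\ll B\,\|f\|\,|t|^{1-\beta}.
$$

*Proof.* First replace the upper limit $u_t$ by $t$. Expand the square of the $L^2(\mu)$ norm and apply (1) to $f-\mu(f)$. The result is
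$$
\ll B^2\|f\|^2\int_0^{|t|}\!\!\int_0^{|t|}|r-r'|^{-2\beta}\,dr\,dr'\ll B^2\|f\|^2|t|^{2-2\beta},
$$
as required.

The replacement changes the integral by at most $B\|f\|_\infty|u_t-t|$. By (2),
$$
|u_t-t|\le c\,\Big|\int_t^{u_t}\tau\circ h_r\,dr\Big|=c\,\Big|\int_0^t\tau\circ h_r\,dr-t\Big|.
$$
The right side has $L^2$ norm $O(|t|^{1-\beta})$, by the first step with $w=1$ and $f=\tau$. ∎

The substitution $r=u_v(x)$ gives $\int_0^Lf\circ\phi_v\,dv=\int_0^{u_L}(\tau f)\circ h_r\,dr$. So Lemma 2 with $w=1$ yields
$$
\Big\|\frac1L\int_0^Lf\circ\phi_v\,dv-\nu(f)\Big\|_2\ll\|f\|\,|L|^{-\beta}\qquad(L\ne0). \tag{3}
$$

## 3. Integration by parts

Fix $f_0,\dots,f_k\in C^1(M)$ with $\|f_i\|\le1$, and put
$$
F(t_0,\dots,t_k)=\int_M\prod_{i=0}^kf_i\circ\phi_{t_i}\,d\nu .
$$
The function $F$ is $C^1$, and $\partial_iF=\partial F/\partial t_i$ is obtained by replacing $f_i$ with $Wf_i$.

**Lemma 3.** *Let $T\ge1$, and let $p(r)=ar+br^2$ with $|a|\le T^{-1}$ and $|b|\le T^{-2}$. If $|t_i|\le2T$ for all $i$, then*
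$$
\Big|\sum_{i=0}^kp(t_i)\,\partial_iF(t_0,\dots,t_k)\Big|\ll T^{-\beta}.
$$

*Proof.* Let $Y=aX-bV$. Multiplying matrices gives $e^{-rU}Ye^{rU}=p(r)U+p'(r)X-bV$. Hence, for $f\in C^1(M)$,
$$
Y(f\circ h_r)=\big(p(r)\,Uf+p'(r)\,Xf-b\,Vf\big)\circ h_r. \tag{4}
$$

Fix $t$ with $|t|\le 2T$ and write $u=u_t$. Applying $Y$ to (2) gives
$$
(Yu)\cdot\tau\circ\phi_t+\int_0^u\big(p(r)\,U\tau+p'(r)\,X\tau-b\,V\tau\big)\circ h_r\,dr=0 .
$$
Integrate the term $p(r)\,(U\tau)\circ h_r=p(r)\,\partial_r(\tau\circ h_r)$ by parts. Since $p(0)=0$, we get
$$
\big(Yu+p(u)\big)\cdot\tau\circ\phi_t=S_t,\qquad
S_t:=\int_0^u\big(p'(r)(\tau-X\tau)+b\,V\tau\big)\circ h_r\,dr. \tag{5}
$$
Now differentiate $f(\phi_tx)=f(h_{u(x)}x)$ along $Y$. By the chain rule and (4), the coefficient of $(Uf)\circ\phi_t$ is $Yu+p(u)$. Since $Uf=\tau\,Wf$, (5) gives
$$
Y(f\circ\phi_t)=S_t\cdot(Wf)\circ\phi_t+p'(u)\cdot(Xf)\circ\phi_t-b\,(Vf)\circ\phi_t. \tag{6}
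$$

We have $|u|\le 2cT$, and $|p'|\ll T^{-1}$ on $[-2cT,2cT]$. So the last two terms of (6) are $O(\|f\|/T)$, and the term $b\,V\tau$ contributes $O(1/T)$ to $S_t$. The function $\tau-X\tau$ is $C^1$ and has $\mu$-mean $1$. Lemma 2 with $w=p'$ therefore gives $\|S_t-p(t)\|_2\ll T^{-\beta}$. Thus
$$
\big\|Y(f\circ\phi_t)-p(t)\,(Wf)\circ\phi_t\big\|_2\ll\|f\|\,T^{-\beta}. \tag{7}
$$

Finally, by invariance of $\mu$ and the product rule,
$$
0=\int_MY\Big(\tau\prod_if_i\circ\phi_{t_i}\Big)d\mu
=\int_M(Y\tau)\prod_if_i\circ\phi_{t_i}\,d\mu
+\sum_i\int_MY(f_i\circ\phi_{t_i})\prod_{j\ne i}f_j\circ\phi_{t_j}\,d\nu .
$$
The first term on the right is $O(1/T)$. By (7), the $i$-th term of the sum is $p(t_i)\,\partial_iF+O(T^{-\beta})$. ∎

## 4. Proof of Theorem 1

Normalize $\|f_i\|\le1$. We claim that if $st\le0$, $|s|\le|t|$ and $|t|\ge1$, then
$$
F(s,0,t)=\nu\big((f_0\circ\phi_s)\,f_1\big)\,\nu(f_2)+O(|t|^{-\gamma}). \tag{8}
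$$

Put $T=|t|$ and apply Lemma 3 with
$$
p(r)=\frac{r(r-s)}{T^2}.
$$
This polynomial vanishes at $s$ and at $0$. For $r$ between $t$ and $2t$ we have $rs\le 0$, so $p(r)\ge1$. Hence, for all such $r$,
$$
\Big|\frac{\partial}{\partial r}F(s,0,r)\Big|\ll T^{-\beta}.
$$

We can therefore average over the last time alone. Let $L$ have the sign of $t$, with $|L|=T^{\beta/(1+\beta)}\le T$. Then
$$
\begin{aligned}
F(s,0,t)&=\frac1L\int_0^LF(s,0,t+v)\,dv+O\big(|L|T^{-\beta}\big)\\
&=\int_M(f_0\circ\phi_s)\,f_1\cdot\Big(\frac1L\int_0^Lf_2\circ\phi_v\,dv\Big)\circ\phi_t\;d\nu+O\big(|L|T^{-\beta}\big)\\
&=\nu\big((f_0\circ\phi_s)\,f_1\big)\,\nu(f_2)+O\big(|L|^{-\beta}+|L|T^{-\beta}\big).
\end{aligned}
$$
The last step uses (3) and the invariance of $\nu$. Both error terms equal $T^{-\gamma}$, which proves (8).

Taking $f_0=1$ and $s=0$ in (8) gives 2-mixing: for all $f,g\in C^1(M)$,
$$
\big|\nu\big((f\circ\phi_t)\,g\big)-\nu(f)\nu(g)\big|\ll\|f\|\,\|g\|\,|t|^{-\gamma}\qquad(t\neq0). \tag{9}
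$$
(For $|t|<1$ this bound is trivial.)

Now take three distinct times. By invariance of $\nu$ we may translate the middle one to $0$. Relabel so that the times are $s,0,t$ with $st<0$ and $|s|\le|t|$. The smallest gap is then $|s|$. If $|s|<1$ the theorem is trivial. Otherwise (8), followed by (9) at time $s$, gives
$$
F(s,0,t)=\nu(f_0)\,\nu(f_1)\,\nu(f_2)+O(|s|^{-\gamma}).\qquad∎
$$

## 5. Supplement: all orders

A nonzero quadratic has at most two roots, so the argument of Section 4 is specific to three times. For more times we combine Lemma 3 with the usual Cauchy–Schwarz induction, as in [M2, BEG, KR2].

The result contains the second theorem of [KR1], read with the invariant measure $\nu$, without its assumption that $\tau$ is supported on the discrete series. For smooth data it is due to [KR2].

**Theorem 4.** *For each $k\ge1$ there is $\gamma_k=\gamma_k(\Gamma)>0$ such that, for all $f_0,\dots,f_k\in C^1(M)$ and all times with $\Delta:=\min_{i\ne j}|t_i-t_j|>0$,*
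$$
\Big|\int_M\prod_{i=0}^kf_i\circ\phi_{t_i}\,d\nu-\prod_{i=0}^k\nu(f_i)\Big|\ll\Delta^{-\gamma_k}\prod_{i=0}^k\|f_i\|.
$$

*Proof.* We first note that
$$
\|f\circ\phi_t\|\ll T^2\|f\|\qquad(|t|\le T,\ T\ge1). \tag{10}
$$
For the $X$- and $V$-derivatives, use (6) with $Y=X/T$ and $Y=V/T^2$, together with the pointwise bound $|S_t|\ll1$ that is immediate from (5). For the $U$-derivative, use $U(f\circ\phi_t)=\tau\cdot(Wf)\circ\phi_t$.

The case $k=1$ is (9), with $\gamma_1=\gamma$. Let $k\ge2$, and assume the theorem for $k-1$ with $\gamma_{k-1}\le\beta$. The inductive hypothesis handles the constant part of $f_k$, so we may assume $\nu(f_k)=0$. We may also assume $\|f_i\|\le1$, $\Delta\ge1$ and $0=t_0<\dots<t_k=T$. Put
$$
\mathbf t=(t_0,\dots,t_k),\qquad \boldsymbol\theta=\mathbf t/T,\qquad L=\Delta^{\gamma_{k-1}/(4k)}\in[1,T].
$$

For $0\le v\le L$, apply Lemma 3 with $p(r)=r/T$ at the point $\mathbf t+v\boldsymbol\theta=(1+v/T)\mathbf t$. It gives $\frac{d}{dv}F(\mathbf t+v\boldsymbol\theta)=O(T^{-\beta})$. Hence
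$$
F(\mathbf t)=\nu(f_0H)+O(LT^{-\beta}),\qquad
H=\frac1L\int_0^L\prod_{i=1}^kf_i\circ\phi_{t_i+v\theta_i}\,dv .
$$
By Cauchy–Schwarz,
$$
\nu(f_0H)^2\le\nu(H^2)=\frac1{L^2}\int_0^L\!\!\int_0^L\nu\Big(\prod_{i=1}^kg_i\circ\phi_{t_i}\Big)\,dv\,dv',
\qquad g_i=(f_i\circ\phi_{v\theta_i})(f_i\circ\phi_{v'\theta_i}).
$$
Here $|g_i|\le1$, and $\|g_i\|\ll L^2$ by (10) and the product rule. Since $\theta_k=1$ and $\nu(f_k)=0$, (9) gives $|\nu(g_k)|\ll|v-v'|^{-\gamma}$. The inductive hypothesis now yields
$$
\Big|\nu\Big(\prod_{i=1}^kg_i\circ\phi_{t_i}\Big)\Big|\ll|v-v'|^{-\gamma}+L^{2k}\Delta^{-\gamma_{k-1}}=|v-v'|^{-\gamma}+L^{-2k}.
$$
As $\gamma<1$, integration gives $\nu(H^2)\ll L^{-\gamma}$. Also $LT^{-\beta}\le L\Delta^{-\gamma_{k-1}}=L^{1-4k}$. Therefore $|F(\mathbf t)|\ll L^{-\gamma/2}$, which is the assertion with $\gamma_k=\gamma\,\gamma_{k-1}/(8k)$. ∎
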